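\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}

\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\title{Hurwitz's bound for non-Galois covers and genera of reducible fibre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in characteristic zero, a function field of genus $g\geq 2$ generated by $r$ roots of an irreducible polynomial satisfies $r\leq 84(g-1)$. We also extend Pakovich's genus bound for irreducible curves $A(x)=B(y)$ to all components of degree at least $49$ of reducible ones.
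\end{abstract}

\maketitle

\section{Introduction}

Hurwitz \cite{Hurwitz} showed that a curve of genus $g\geq 2$ has at most $84(g-1)$ automorphisms. We prove that his bound, with the same constant, also governs covers which are not Galois. The following objects take the place of finite groups of automorphisms.

\begin{definition}\label{def:conjugate}
Let $C$ and $X$ be curves over an algebraically closed field $k$ of characteristic zero, and let $x_1,\ldots,x_r\colon C\to X$ be pairwise distinct covers.
\begin{enumerate}
\item The $x_i$ form a \emph{conjugate family} if there is a cover $f\colon X\to Y$ with $f\circ x_1=\cdots=f\circ x_r$. In this case all the $x_i$ have the same degree.
\item The family is \emph{generating} if the subfields $x_i^*k(X)$ generate $k(C)$.
\item The \emph{base} of a conjugate family is the curve $Y$ with function field
\[
k(Y)=\{z\in k(X) : x_1^*z=\cdots=x_r^*z\}.
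\]
\item The \emph{Galois closure} of a conjugate family is the Galois closure $\widetilde X$ of $X$ over its base.
\end{enumerate}
\end{definition}

The sources of generating conjugate families are the normalizations of the irreducible components of fibre powers $X\times_Y\cdots\times_Y X$ which lie in no diagonal. In the language of fields, they are obtained by adjoining to $k(Y)$ some $r$ of the roots of an irreducible polynomial. Our first result bounds $r$ in terms of the genus alone.

\begin{alphtheorem}\label{thm:hurwitz}
Let $x_1,\ldots,x_r\colon C\to X$ be a generating conjugate family. If $g(C)\geq 2$, then
\[
r\leq 84(g(C)-1).
\]
Equality holds if and only if $C$ has $84(g(C)-1)$ automorphisms, the $x_i$ are isomorphisms, and the $x_1^{-1}\circ x_i$ run through $\Aut(C)$.
\end{alphtheorem}

Hurwitz's theorem is the case $X=C$ and $Y=C/\Aut(C)$. In Theorem \ref{thm:hurwitz} the curve $X$ may be rational, and neither the degree nor the monodromy group of $X\to Y$ is restricted.

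The genus of fibre powers has mostly been studied for particular monodromy groups. Guralnick--Shareshian \cite{GS} and Neftin--Zieve \cite{NZ} analyse the actions of symmetric and alternating groups on subsets, as part of the classification of indecomposable covers of small genus. Components of genus at most one arise in the work of Carney--Hortsch--Zieve on the fibres of rational functions over number fields; see the account in \cite[Section~1]{CZ}.

Once $r$ exceeds an absolute constant, Hurwitz's bound holds even if each $x_i$ is counted with its degree. To state this, define
\[
\varepsilon(X,r)=\min\left\{\frac1{42},\ \frac1{24}+\frac{2g(X)-2}{r}\right\}.
\]
Thus $\varepsilon(X,r)>0$ if $r\geq 49$, and $\varepsilon(X,r)=1/42$ if $r\geq 112$ or $g(X)\geq 1$.

\begin{alphtheorem}\label{thm:degrees}
Let $x_1,\ldots,x_r\colon C\to X$ be a generating conjugate family whose Galois closure has genus at least two. Then
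\[
2g(C)-2\ \geq\ \varepsilon(X,r)\sum_{i=1}^r\deg x_i.
\]
In particular, if $r\geq 112$ or $g(X)\geq 1$, then $\sum_i\deg x_i\leq 84(g(C)-1)$.
\end{alphtheorem}

We apply Theorem \ref{thm:degrees} to curves with separated variables. Let $A$ be a rational function whose Galois closure has genus at least two. Pakovich \cite{Pak18} proved that the genus of the curve $A(x)=B(y)$ grows at least linearly with $\deg B$, as long as this curve is \emph{irreducible}. This leaves the following problem, which is studied in \cite{Pak23} and by Fried in \cite{Fried}.

\begin{problem}\label{problem}
Extend this lower bound to the components of a reducible curve $A(x)=B(y)$ and, more generally, of a reducible fibre product of two covers.
\end{problem}

For a component of degree $a$ over the $y$-line, Pakovich \cite{Pak23} obtains a bound under the additional assumption that all off-diagonal components of the $a$-fold fibre power of $A$ have genus at least two. The coefficient of $\deg B$ in that bound is the reciprocal of $n(n-1)\cdots(n-a+1)$, where $n=\deg A$. We solve Problem \ref{problem} for all components with $a\geq 49$, with no assumption on fibre powers and with absolute constants.

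\begin{alphtheorem}\label{thm:fibre_products}
Let $X\to Y$ and $W\to Y$ be covers, and let $C$ be the normalization of an irreducible component of $X\times_YW$. Write $a=\deg(C\to W)$ and $b=\deg(C\to X)$. Let $Y'$ be the curve whose function field is the intersection of $k(X)$ and $k(W)$ in $k(C)$. If the Galois closure of $X\to Y'$ has genus at least two, then
\[
g(C)\ \geq\ 1+(a-2)(g(W)-1)+\varepsilon(X,a)\,b.
\]
In particular, if $W=\mathbb P^1$ and $a\geq 112$, then $g(C)\geq b/42-a+3$.
\end{alphtheorem}

Passing from $Y$ to $Y'$ cancels a common left factor of the two covers; one has $Y'=Y$ if the fibre product is irreducible. Since $b=a\deg(W\to Y)/\deg(X\to Y)$, the bound is linear in the degree of $W\to Y$.

When $X$ is rational, we obtain no growth for $r\leq 48$ in Theorem \ref{thm:degrees}, or for $a\leq 48$ in Theorem \ref{thm:fibre_products}. We do not claim that $48$ is optimal, and we do not classify the exceptions in this range. A well-known example shows that some threshold is necessary.

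\begin{example}\label{example:trinomial}
Let $n\geq 5$ and $A(x)=x^n-x^{n-1}$. Its monodromy group is $S_n$, and its inertia groups have orders $2$, $n-1$ and $n$. Hence $A$ is indecomposable and its Galois closure has genus at least two. The rational functions
\[
x_1=\frac{s^{n-1}-1}{s^n-1},\qquad x_2=sx_1
\]
have degree $n-1$, generate $k(s)$, and satisfy $A(x_1)=A(x_2)$. They are exchanged by $s\mapsto 1/s$, so $A(x_1)=B(s+1/s)$ for some rational function $B$. Thus the $s$-line is a genus zero component of $A(x)=B(y)$ with $a=2$ and $b=n-1$.
\end{example}

\subsection{The Galois case}
It is instructive to recall Hurwitz's argument and to see where it breaks down.

\begin{example}\label{example:galois}
Let $x_1,\ldots,x_r\colon C\to X$ be a conjugate family with base $Y$, and assume $g(C)\geq 2$. Let $N$ be the degree of $C\to Y$. As $r\leq\deg(X\to Y)$, we have $\sum_i\deg x_i\leq N$.
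\begin{enumerate}
\item Suppose that $C\to Y$ is Galois. All points above a given $y\in Y$ then have the same ramification index $e_y$, and
\[
\frac{2g(C)-2}{N}=2g(Y)-2+\sum_y\Big(1-\frac1{e_y}\Big).
\]
A positive number of this shape is at least $1/42$. Hence $\sum_i\deg x_i\leq 84(g(C)-1)$.
\item In general, $1/e_y$ has to be replaced by an average over the fibre. Such averages are not discrete, and the left-hand side can be positive and arbitrarily small. Indeed, a fixed curve has maps to $\mathbb P^1$ of arbitrarily large degree.
\end{enumerate}
\end{example}

\subsection{Outline of the proofs}
The point is that a fibre of $C\to Y$ with unequal ramification indices forces $x_1$ to ramify heavily. Let $l$ be the smallest index in such a fibre, and let $\gamma$ be the local monodromy. The sheets of $C\to Y$ are certain $r$-tuples of sheets of $X\to Y$. The fixed set of $\gamma^l$ contains one of these tuples, but not all of them. An inequality of Olson \cite{Olson} on product sets in finite groups then shows that many tuples straddle the boundary of this fixed set (Lemma \ref{lemma:boundary}). These tuples contribute at least $r\deg(x_1)/4l$ to the ramification of $x_1$ (Lemma \ref{lemma:ramification}).

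If $l\leq 6$, this is enough. If $l\geq 7$ for all such fibres, we run Hurwitz's argument with the smallest ramification indices in place of the $e_y$. This gives a trichotomy (Theorem \ref{thm:trichotomy}), from which the three theorems follow. No structure theory of permutation groups is needed, and in particular we do not use the classification of finite simple groups.

\begin{con}
Throughout, $k$ is an algebraically closed field of characteristic zero. A curve is a smooth projective connected curve over $k$, and $g(C)$ denotes the genus of $C$. A cover is a non-constant morphism of curves.
\end{con}

\section{Product sets and fixed sets}

The following inequality is due to Olson \cite{Olson}. We include a proof, which follows Hamidoune's method of atoms \cite{Hamidoune}.

\begin{lemma}[Olson]\label{lemma:olson}
Let $G$ be a finite group, and let $Q\subset G$ be a generating subset with $1\in Q$. If $P\subset G$ is non-empty and $PQ\neq G$, then $|PQ|\geq |P|+|Q|/2$.
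\end{lemma}

\begin{proof}
Call $U\subset G$ \emph{$Q$-admissible} if $U\neq\emptyset$ and $UQ\neq G$. Write $\partial_Q(U)=|UQ|-|U|$, and let $\kappa(Q)$ be the minimum of $\partial_Q$ on the $Q$-admissible sets. We must show that $\kappa(Q)\geq |Q|/2$.

Let $U$ be $Q$-admissible, and put $U^*=G\setminus UQ$. Then $U^*Q^{-1}\subset G\setminus U$. Hence $U^*$ is $Q^{-1}$-admissible, and $\partial_{Q^{-1}}(U^*)\leq\partial_Q(U)$. By symmetry, $\kappa(Q)=\kappa(Q^{-1})$; call this number $\kappa$. Among all sets attaining the minimum for $Q$ or for $Q^{-1}$, choose one of least cardinality, say $U$. After possibly replacing $Q$ by $Q^{-1}$, and translating $U$ on the left, we may assume that $U$ attains the minimum for $Q$ and that $1\in U$. As $U^*$ attains the minimum for $Q^{-1}$, we have
\begin{equation}\label{eq:small_atom}
|G|=|U|+\kappa+|U^*|\geq 2|U|+\kappa.
\end{equation}

Let $u\in U$ and $V=uU$. Since $(U\cup V)Q=UQ\cup VQ$ and $(U\cap V)Q\subset UQ\cap VQ$, we have
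\begin{equation}\label{eq:submodular}
\partial_Q(U\cup V)+\partial_Q(U\cap V)\leq\partial_Q(U)+\partial_Q(V)=2\kappa.
\end{equation}
The set $U\cap V$ contains $u$, so it is $Q$-admissible. Therefore $\partial_Q(U\cup V)\leq\kappa$, and \eqref{eq:small_atom} gives
\[
|(U\cup V)Q|\leq 2|U|-1+\kappa<|G|.
\]
Thus $U\cup V$ is also $Q$-admissible, and \eqref{eq:submodular} forces $\partial_Q(U\cap V)=\kappa$. By the choice of $U$, we get $U\cap V=U$, that is, $uU=U$. It follows that $U$ is a subgroup.

As $U\neq G$ and $Q$ generates $G$, the set $Q$ is not contained in $U$. Hence $UQ$ is a union of at least two right cosets of $U$, and
\[
\kappa=|UQ|-|U|\geq |UQ|/2\geq |Q|/2. \qedhere
\]
\end{proof}

We now fix notation for the rest of this section and the next. Let $x_1,\ldots,x_r\colon C\to X$ be a generating conjugate family with base $Y$ and Galois closure $\widetilde X$. Put
\[
m=\deg x_1,\qquad n=\deg(X\to Y),\qquad K=k(Y),\qquad M=k(\widetilde X),\qquad G=\Gal(M/K).
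\]
Consider the sets of $K$-embeddings
\[
\Omega=\Hom_K(k(X),M),\qquad T=\Hom_K(k(C),M).
\]
Since the family is generating, every $K$-embedding of $k(C)$ into an algebraic closure of $M$ has image in $M$. Thus $|\Omega|=n$ and $|T|=mn$. The group $G$ acts transitively on both sets, and faithfully on $\Omega$.

For $\sigma\in T$, write $\sigma_i=\sigma\circ x_i^*\in\Omega$. The elements $\sigma_1,\ldots,\sigma_r$ are pairwise distinct, and together they determine $\sigma$. In particular, $r\leq n$. The map $\sigma\mapsto\sigma_1$ is $G$-equivariant, so each of its fibres has $m$ elements.

\begin{lemma}[Tuples crossing a boundary]\label{lemma:boundary}
Let $S\subsetneq\Omega$, and suppose that the set
\[
T_S=\{\sigma\in T:\sigma_1,\ldots,\sigma_r\in S\}
\]
is non-empty. Then at least $mr/2$ elements $\sigma\in T\setminus T_S$ satisfy $\sigma_1\in S$.
\end{lemma}

\begin{proof}
Fix $\tau\in T$, and define
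\[
P=\{h\in G: h\tau\in T_S\},\qquad Q=\big\{h\in G: h\tau_1\in\{\tau_1,\ldots,\tau_r\}\big\}.
\]
Then $1\in Q$. By transitivity, $|P|=|T_S||G|/mn$ and $|Q|=r|G|/n$.

We claim that $Q$ generates $G$. As $Q$ contains the stabilizer of $\tau_1$, an element of $M$ fixed by $Q$ has the form $\tau_1(z)$ with $z\in k(X)$. For each $i$, there is an $h\in Q$ with $h\tau_1=\tau_i$, so $\tau_i(z)=\tau_1(z)$. Hence $x_i^*z=x_1^*z$ for all $i$, and $z\in K$ by the definition of the base. The claim now follows from Galois theory.

The set $PQ$ is contained in $\{h\in G:h\tau_1\in S\}$, which has $|S||G|/n<|G|$ elements. Lemma \ref{lemma:olson} therefore gives
\[
\frac{|S||G|}{n}\geq\frac{|T_S||G|}{mn}+\frac{r|G|}{2n}.
\]
Equivalently, $m|S|-|T_S|\geq mr/2$. The left-hand side counts the $\sigma\in T\setminus T_S$ with $\sigma_1\in S$.
\end{proof}

\section{Unequal ramification}

For $y\in Y$, let $\gamma_y\in G$ generate the inertia group of a point of $\widetilde X$ above $y$. For an element $\alpha$ of $\Omega$ or $T$, let $e_y(\alpha)$ be the length of its orbit under $\gamma_y$. The points of $X$ (resp.\ $C$) above $y$ correspond to the orbits of $\gamma_y$ on $\Omega$ (resp.\ $T$), and the length of an orbit is the ramification index over $Y$. Under this correspondence, $x_1$ is induced by $\sigma\mapsto\sigma_1$.

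\begin{definition}
Let $l_y$ be the minimum of $e_y$ on $T$. The point $y$ is \emph{uniform} if $e_y$ is constant on $T$.
\end{definition}

Neither notion depends on the choice of $\gamma_y$. As $G$ acts faithfully on $T$, the point $y$ is uniform if and only if $\gamma_y$ has order $l_y$. Equivalently, the cover $\widetilde X\to C$ defined by any element of $T$ is unramified above $y$.

\begin{lemma}\label{lemma:ramification}
If $y$ is not uniform, then the ramification divisor of $x_1$ has degree at least $mr/4l_y$.
\end{lemma}

\begin{proof}
At the point of $C$ given by the orbit of $\sigma$, the ramification index of $x_1$ is $e_y(\sigma)/e_y(\sigma_1)$. This orbit has $e_y(\sigma)$ elements. Hence the part of the ramification divisor above $y$ has degree
\begin{equation}\label{eq:ramification}
\sum_{\sigma\in T}\Big(\frac1{e_y(\sigma_1)}-\frac1{e_y(\sigma)}\Big).
\end{equation}
Every term is non-negative, since $e_y(\sigma_1)$ divides $e_y(\sigma)$.

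Write $l=l_y$, and let $S\subset\Omega$ be the fixed set of $\gamma_y^l$. Since $\sigma$ is determined by $\sigma_1,\ldots,\sigma_r$, the set $T_S$ is the fixed set of $\gamma_y^l$ on $T$. By the minimality of $l$, it consists of the $\sigma$ with $e_y(\sigma)=l$. Thus $T_S$ is non-empty. Moreover, $T_S\neq T$ because $y$ is not uniform, so $S\neq\Omega$.

By Lemma \ref{lemma:boundary}, at least $mr/2$ elements $\sigma\in T$ satisfy $e_y(\sigma_1)\leq l<e_y(\sigma)$. For each of them, $e_y(\sigma)$ is a proper multiple of $e_y(\sigma_1)$. The corresponding term of \eqref{eq:ramification} is therefore at least $1/2e_y(\sigma_1)\geq 1/2l$.
\end{proof}

To handle large values of $l_y$, we use the numerical fact behind Hurwitz's theorem.

\begin{lemma}[Hurwitz]\label{lemma:signatures}
Let $q\geq 0$ and $l_1,\ldots,l_s\geq 2$ be integers, and put $\chi=2q-2+\sum_{j}(1-1/l_j)$.
\begin{enumerate}
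\item If $\chi>0$, then $\chi\geq 1/42$.
\item If $\chi\leq 0$ and $l_s\geq 7$, then $q=0$, and either $s\leq 2$, or $s=3$ and $l_1=l_2=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is classical \cite{Hurwitz}. In the second, clearly $q=0$, and the terms with $j<s$ add up to at most $2-6/7=8/7$. Each of them is at least $1/2$, and $1/2+2/3>8/7$.
\end{proof}

\begin{theorem}\label{thm:trichotomy}
At least one of the following statements holds.
\begin{enumerate}
\item The cover $\widetilde X\to C$ is unramified.
\item We have $2g(C)-2>mn/42$.
\item We have $m\geq 2$ and $2g(C)-2\geq m\,(2g(X)-2+r/24)$.
\end{enumerate}
Moreover, if $(1)$ holds and $g(\widetilde X)\geq 2$, then $2g(C)-2\geq mn/42$.
\end{theorem}

\begin{proof}
Put $\chi=2g(Y)-2+\sum_y(1-1/l_y)$. The Riemann--Hurwitz formula for $C\to Y$ gives
\begin{equation}\label{eq:rh}
\frac{2g(C)-2}{mn}=2g(Y)-2+\sum_{y}\frac1{mn}\sum_{\sigma\in T}\Big(1-\frac1{e_y(\sigma)}\Big)\ \geq\ \chi,
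\end{equation}
with equality if and only if every point of $Y$ is uniform.

Suppose first that every point is uniform. This is equivalent to $(1)$. If in addition $g(\widetilde X)\geq 2$, then $g(C)\geq 2$ and thus $\chi>0$. The last assertion of the theorem follows from Lemma \ref{lemma:signatures}.

Suppose next that some non-uniform point $y$ has $l_y\leq 6$. By Lemma \ref{lemma:ramification}, the ramification divisor of $x_1$ has degree at least $mr/24$. In particular, $m\geq 2$, and $(3)$ follows from the Riemann--Hurwitz formula for $x_1$.

In the remaining case there is a non-uniform point $y_0$, and every point $y$ with $l_y\leq 6$ is uniform. Then $l_{y_0}\geq 7$, and $\gamma_y$ has order $l_y$ whenever $l_y\leq 6$. In particular, the branch points of $\widetilde X\to Y$ are exactly the points with $l_y\geq 2$.

We claim that $\chi>0$. If not, then Lemma \ref{lemma:signatures} shows that $Y\cong\mathbb P^1$, and that either there are at most two branch points, or there are three and the two other than $y_0$ have inertia groups of order two. By the structure of the fundamental group of a punctured line \cite[Expos\'e~XIII, Corollaire~2.12]{SGA1}, we can choose the $\gamma_y$ so that they generate $G$ and have product $1$ in some order. In the first case $G$ is cyclic. In the second case $G$ is generated by two involutions whose product is $\gamma_{y_0}^{-1}$. In both cases, $\gamma_{y_0}$ generates a normal subgroup of $G$. As $G$ is transitive on $T$, the orbits of a normal subgroup all have the same length. Thus $y_0$ is uniform, which is a contradiction.

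We conclude that $\chi\geq 1/42$. Since the inequality \eqref{eq:rh} is strict, $(2)$ holds.
\end{proof}

\section{Genus bounds}

We begin with the bound for the sum of the degrees.

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
We have $\sum_i\deg x_i=mr\leq mn$. In cases $(1)$ and $(2)$ of Theorem \ref{thm:trichotomy}, we obtain $2g(C)-2\geq mr/42$. In case $(3)$, we obtain
\[
2g(C)-2\geq mr\Big(\frac1{24}+\frac{2g(X)-2}{r}\Big). \qedhere
\]
\end{proof}

\begin{remark}[Sharpness]
The bound $\sum_i\deg x_i\leq 84(g(C)-1)$ is attained with $r$ and $\deg x_i$ both arbitrarily large. By a theorem of Macbeath \cite{Macbeath}, for every prime $p\equiv\pm1\bmod 7$, the group $G=\mathrm{PSL}_2(\mathbb F_p)$ acts faithfully on a curve $C$ with $|G|=84(g(C)-1)$. Let $H\subset G$ be a Borel subgroup, and let $X=C/H$. Composing the quotient map with the elements of $G$ gives a conjugate family of $p+1$ covers of degree $|H|$. It is generating because the conjugates of $H$ have trivial intersection.
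\end{remark}

The family has to be generating in Theorem \ref{thm:hurwitz}. For example, if $z\colon C\to\mathbb P^1$ is any cover, then the maps $\zeta z$ with $\zeta^r=1$ form a conjugate family. The hypothesis can be dropped for targets of genus at least two. This gives a sharp form of the theorem of de Franchis for maps over a fixed base.

\begin{corollary}
Let $C\to Y$ and $X\to Y$ be covers with $g(C)\geq 2$ and $g(X)\geq 2$. Then the degrees of the $Y$-morphisms $C\to X$ add up to at most $84(g(C)-1)$.
\end{corollary}

\begin{proof}
We may assume that such morphisms exist. They factor through a generating conjugate family $C'\to X$, where $k(C')\subset k(C)$ is generated by the images of $k(X)$. Its Galois closure dominates $X$, and so has genus at least two. Now apply Theorem \ref{thm:degrees} to this family, and use the inequality $g(C)-1\geq\deg(C\to C')(g(C')-1)$.
\end{proof}

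We now turn to Problem \ref{problem}. As in \cite{Pak23}, we relate a component of $X\times_YW$ to a fibre power of $X$ by taking a Galois closure over $W$.

\begin{proof}[Proof of Theorem \ref{thm:fibre_products}]
Let $\widehat C\to W$ be the Galois closure of $C\to W$, and let $d$ be its degree. There are $a$ embeddings of $k(C)$ into $k(\widehat C)$ over $k(W)$. Since $k(C)$ is generated by $k(X)$ and $k(W)$, their restrictions to $k(X)$ are pairwise distinct. An element of $k(X)$ has the same image under all of them if and only if it lies in $k(W)$.

Let $k(C')\subset k(\widehat C)$ be the field generated by the $a$ images of $k(X)$. We obtain a generating conjugate family $x_1,\ldots,x_a\colon C'\to X$ with base $Y'$. Its Galois closure has genus at least two by assumption. The composition $\widehat C\to C'\to X$ has degree $(d/a)b$. Hence the Riemann--Hurwitz formula and Theorem \ref{thm:degrees} give
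\begin{equation}\label{eq:lower}
2g(\widehat C)-2\ \geq\ \deg(\widehat C\to C')\,(2g(C')-2)\ \geq\ \varepsilon(X,a)\,d\,b.
\end{equation}

For $w\in W$, let $\rho_w$ be the degree of the part of the ramification divisor of $C\to W$ above $w$. Let $\epsilon_w$ be the ramification index of $\widehat C\to W$ above $w$; this is the least common multiple of the indices of $C\to W$ above $w$. If $\rho_w=0$ then $\epsilon_w=1$, and if $\rho_w=1$ then $\epsilon_w=2$. Consequently, $1-1/\epsilon_w\leq\rho_w/2$ for all $w$. As $\sum_w\rho_w=2g(C)-2-a(2g(W)-2)$, we find
\[
\frac{2g(\widehat C)-2}{d}=2g(W)-2+\sum_w\Big(1-\frac1{\epsilon_w}\Big)\ \leq\ g(C)-1-(a-2)(g(W)-1).
\]
Comparing this with \eqref{eq:lower} proves the theorem.
\end{proof}

\begin{corollary}
Let $A$ be an indecomposable rational function whose Galois closure has genus at least two, and let $B$ be a rational function with $\deg B\geq 42\deg A$. Then every component of $A(x)=B(y)$ of genus at most two has degree at most $111$ over the $y$-line.
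\end{corollary}

\begin{proof}
Consider a component with $a\geq 112$, in the notation of Theorem \ref{thm:fibre_products}. Since $a>1$, we have $Y'\neq X$. As $A$ is indecomposable, it follows that $Y'=Y$. Moreover, $b=a\deg B/\deg A\geq 42a$. Hence $g(C)\geq b/42-a+3\geq 3$.
\end{proof}

It remains to prove the bound on $r$, which requires no threshold.

\begin{proof}[Proof of Theorem \ref{thm:hurwitz}]
Write $g=g(C)$, and note that $g(\widetilde X)\geq g\geq 2$. Suppose that $r\geq 84(g-1)$. Then $r\geq 84$ and
\[
2g-2\leq \frac r{42}\leq\frac{mn}{42}.
\]
This excludes case $(2)$ of Theorem \ref{thm:trichotomy}. In case $(3)$, since $r\geq 84$, we would have
\[
2g-2\geq m\Big(\frac r{24}-2\Big)\geq\frac r{12}-4>\frac r{42},
\]
which is also impossible. Therefore case $(1)$ holds, and
\[
84(g-1)\leq r\leq n\leq mn\leq 84(g-1).
\]
Thus $r=84(g-1)$ and $m=1$. This proves the inequality, and shows that in the case of equality the $x_i$ are isomorphisms. The $x_1^{-1}\circ x_i$ are then $84(g-1)$ distinct automorphisms of $C$, so they exhaust $\Aut(C)$ by Hurwitz's theorem. The converse is clear.
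\end{proof}

\end{document}
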